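\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\let\Re=\undefined
\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined
\DeclareMathOperator{\Im}{Im}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Sharp estimates in Steklov's problem with an arbitrary minorant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be any probability measure on the unit circle with infinite support, and let $\delta\in(0,1)$. We study $M_{n,\delta}(\mu)$, the largest value of the orthonormal polynomial $|\phi_n(1,\sigma)|$ over all probability measures $\sigma\ge\delta\mu$. Steklov's problem is the case of Lebesgue measure $\mu$. Our main result is that, for all $n$,
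\[
\exp\left(-C\sqrt{\frac{\delta A^3}{1-\delta}}\right)\le\frac{\delta M_{n,\delta}^2(\mu)}{K_n(1,1,\mu)}\le1 .
\]
Here $K_n$ is the Christoffel--Darboux kernel, $C$ is absolute, and $A$ is the sum of the cube roots of the dyadic masses of $\mu$ around $1$. For $\delta\le1/2$ this is sharp up to the value of $C$. We also find the limit of the ratio when $A<\infty$, $\mu(\{1\})=0$, and the Schur parameters of $\mu$ tend to zero.
\end{abstract}
\maketitle

\section{Introduction}

Steklov's problem (see \cite{Su}) asks how large the polynomials orthonormal on $[-1,1]$ can be if their weight is bounded below by a positive constant. Steklov conjectured in 1921 that they stay bounded at each interior point. Rakhmanov found a counterexample \cite{R1} and then obtained the growth $n^{1/2-\epsilon}$ along a subsequence \cite{R2}.

These examples come from the unit circle $\T$. Let $m$ be the normalized Lebesgue measure, let $\phi_n(z,\sigma)$ be the orthonormal polynomials of $\sigma$, and let $M_{n,\delta}$ be the supremum of $\|\phi_n(\cdot,\sigma)\|_{L^\infty(\T)}$ over the probability measures $\sigma\ge\delta m$. Aptekarev, Denisov and Tulyakov proved that
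\begin{equation}\label{adt}
C(\delta)\sqrt n<M_{n,\delta}\le\sqrt{(n+1)/\delta},
\end{equation}
first for small $\delta$ \cite{ADT1} and then for all $\delta\in(0,1)$ \cite{ADT2}. Related work treats continuous weights \cite{Am}, weights bounded on both sides \cite{De}, and BMO weights \cite{DR}. A recent account is given in \cite{BN}.

The introduction to \cite{ADT2} proposes to replace the constant lower bound by a weight that vanishes at a point, such as $|\theta|^a$. We allow an arbitrary minorant. For a probability measure $\mu$ with infinite support and $n\ge1$, put
\[
S_\delta(\mu)=\{\sigma:\ \sigma(\T)=1,\ \sigma\ge\delta\mu\},\qquad
M_{n,\delta}(\mu)=\sup_{\sigma\in S_\delta(\mu)}|\phi_n(1,\sigma)|.
\]
By rotation, $M_{n,\delta}(m)=M_{n,\delta}$. Let $K_n(z,\zeta,\mu)=\sum_{j=0}^n\phi_j(z,\mu)\ov{\phi_j(\zeta,\mu)}$ and
\[
K_n(\mu)=K_n(1,1,\mu)=\max_{\deg q\le n}\frac{|q(1)|^2}{\|q\|^2_\mu},\qquad L=\frac{1-\delta}\delta .
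\]
The upper bound in \eqref{adt} extends at once.

\begin{lemma}\label{triv}
We have
\[
\delta M^2_{n,\delta}(\mu)=\sup\bigl\{|\phi_n(1,\mu+\nu)|^2:\ \nu\ge0,\ \nu(\T)\le L\bigr\}\le K_n(\mu).
\]
\end{lemma}
\begin{proof}
Writing $\sigma=\delta(\mu+\nu)$ gives the identity with the constraint $\nu(\T)=L$. If $\nu(\T)<L$, put the missing mass at a zero of $K_n(\cdot,1,\mu+\nu)$; these zeros lie on $\T$. Then $K_n(\cdot,1)$ does not change and $K_n(0,0)$ does not increase. So $|\phi_n(1)|^2=|K_n(0,1)|^2/K_n(0,0)$ does not decrease. The inequality holds because $\|\phi_n(\cdot,\mu+\nu)\|_\mu\le1$.
\end{proof}

We want to know when this bound has the right order. It turns out that no lower bound or smoothness is needed: $\mu$ may vanish to any order, have gaps, or be singular. The only obstruction is a concentration of $\mu$ near the point. Define
\[
x=|1-z|,\quad I_k=\{z\in\T:2^{-k}<x\le2^{1-k}\},\quad \mu_k=\mu(I_k),\quad
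A(\mu)=\mu(\{1\})^{1/3}+\sum_{k\ge0}\mu_k^{1/3}.
\]
Note that $A(\mu)\ge1$. The main result, Theorem \ref{main}, is the estimate
\begin{equation}\label{mainest}
\exp\left(-C\sqrt{\frac{\delta A(\mu)^3}{1-\delta}}\right)\le\frac{\delta M_{n,\delta}^2(\mu)}{K_n(\mu)}\le1
\end{equation}
for all $\mu,n,\delta$, with an absolute constant $C$. The case $\mu=m$ contains \eqref{adt}.

The cube roots cannot be avoided. Let $w$ be the density of the absolutely continuous part of $\mu$, and put
\begin{equation}\label{Edef}
V(\eta)=\frac{\cos\eta}{1-\cos\eta},\qquad
E_\delta(w)=\inf\left\{2\int\frac\eta x\,dm:\ \ \eta:\T\to[0,\tfrac\pi2],\ \int V(\eta)w\,dm\le L\right\},
\end{equation}
where $\eta$ is measurable and $\infty\cdot0=0$. Suppose that the Schur parameters $\gamma_n(\mu)$ tend to zero. Theorem \ref{asym} says that the upper limit of the ratio in \eqref{mainest} is at most $e^{-E_\delta(w)}$, and that the ratio converges to this number if $A(\mu)<\infty$ and $\mu(\{1\})=0$. In particular, for a positive weight that is monotone on each side of $1$,
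\[
M_{n,\delta}^2(\mu)\sim K_n(\mu)\quad\Longleftrightarrow\quad J(w):=\int\frac{w^{1/3}}{|1-z|^{2/3}}\,dm<\infty .
\]

The paper is organized as follows. Section 2 contains the basic construction, which settles the case of small $\delta$. The main theorem is proved in Section 3, and the asymptotics and sharpness in Section 4. Section 5 gives applications. One of them is that the sharp order of the uniform norm on the whole of $[-1,1]$ in Steklov's original class is $n$. Auxiliary lemmas are proved in two appendices.

Like Rakhmanov \cite{R1}, we add point masses at the zeros of a Christoffel--Darboux kernel. Our kernel belongs to an auxiliary measure, which is defined by a fixed point equation. This equation takes the place of the explicit formulas in \cite{ADT1,ADT2}, which are not available for general $\mu$. We pass from small $\delta$ to all $\delta$ by analytic continuation in the amount of added mass.

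Notation: $\Pi_n$ is the space of polynomials of degree at most $n$, $\phi_n^*(z)=z^n\ov{\phi_n(1/\bar z)}$, $\|\cdot\|_\mu$ is the norm in $L^2(\mu)$, $\delta_\zeta$ is the unit mass at $\zeta$, and $\mathcal P[\cdot]$ is the Poisson integral. Convergence of measures is weak-$*$. We write $F_1\lesssim F_2$ if $F_1\le CF_2$, and $F_1\sim F_2$ if also $F_2\lesssim F_1$. In Sections 2 and 3 the implied constants are absolute. They never depend on $n$.

\section{An auxiliary measure and the case of small $\delta$}

We first recall some standard facts (see \cite{Si}, and \cite{JNT} for the quadrature formula). Let $\rho$ be a finite positive measure with infinite support and $\phi=\phi_n(\cdot,\rho)$. The polynomial $\phi^*=K_n(\cdot,0,\rho)/\sqrt{K_n(0,0,\rho)}$ maximizes $|q(0)|$ over $q\in\Pi_n$, $\|q\|_\rho\le1$.

Let $\Theta$ be the unimodular multiple of $z\phi/\phi^*$ with $\Theta(1)=1$. It is a Blaschke product of degree $n+1$, and the Christoffel--Darboux formula reads
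\begin{equation}\label{cd}
K_n(z,\zeta,\rho)=\phi^*(z)\ov{\phi^*(\zeta)}\,\frac{1-\Theta(z)\ov{\Theta(\zeta)}}{1-z\bar\zeta}.
\end{equation}
Let $z_0=1,z_1,\dots,z_n\in\T$ be the solutions of $\Theta=1$, called nodes, and let $x_j=|1-z_j|$. Put
\[
\lambda_j=\frac1{K_n(z_j,z_j,\rho)},\quad \lambda=\sum_{j=0}^n\lambda_j\delta_{z_j},\quad
\tau=|\phi|^2\lambda=\sum_{j=0}^n\tau_j\delta_{z_j},\quad \wh\rho=|\phi|^2\rho .
\]
The kernels at the nodes form an orthogonal basis of $\Pi_n$. Hence $\lambda$ and $\rho$ have the same moments of orders $|k|\le n$, the measure $\tau$ has mass one, and
\begin{equation}\label{interp}
f(z)=(1-\Theta(z))\int\frac{f(\zeta)\,d\tau(\zeta)}{1-\bar\zeta z}\qquad\text{for } f=q/\phi^*,\ q\in\Pi_n .
\end{equation}
The polynomial $P=\phi^*(1-\Theta)/(1-z)\in\Pi_n$ vanishes at $z_1,\dots,z_n$. By \eqref{cd},
\begin{equation}\label{Pfacts}
P(0)=\phi^*(0),\qquad \|P\|_\rho^2=\frac1{\tau_0},\qquad |P(1)|^2=\frac{|\phi(1)|^2}{\tau_0^2}=\frac{K_n(\rho)}{\tau_0}.
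\end{equation}

Khrushchev's formula (\cite{Kh}, \cite[Section 9.2]{Si}) states that
\begin{equation}\label{khr}
\int\frac{\zeta+z}{\zeta-z}\,d\wh\rho(\zeta)=\frac{1+\Theta s}{1-\Theta s}(z),\qquad z\in\D,
\end{equation}
where $s$ is a unimodular multiple of the Schur function with parameters $\gamma_n(\rho),\gamma_{n+1}(\rho),\dots$. The Schur parameters of $\phi/\phi^*$ are $-\bar\gamma_{n-1},\dots,-\bar\gamma_0,1$.

If $f\in\Pi_{n+1}/\phi^*$, then $\wt f=\Theta\bar f$ extends from $\T$ to a function of the same class, and
\begin{equation}\label{pois}
\mathcal P[f\wh\rho\,]=\frac f{1-\Theta s}+\ov{\left(\frac{\wt fs}{1-\Theta s}\right)}.
\end{equation}
Indeed, replace $s$ by $cs$, $0<c<1$, and $\wh\rho$ by the corresponding measure in \eqref{khr}. Then both sides have the same continuous boundary values, and we can let $c\to1$. Taking $f=1$ and $f=\Theta$ gives
\begin{equation}\label{pois2}
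\mathcal P\bigl[|1+c\Theta|^2\wh\rho\,\bigr]=2\Re\frac{(1+c\Theta)(1+\bar cs)}{1-\Theta s},\qquad c\in\T .
\end{equation}

For $y>0$ define
\[
D_y(z)=\frac{y^2}{x^2+y^2},\qquad t(y)=t_\tau(y)=\int D_y\,d\tau .
\]
The function $t$ is nondecreasing, $t(y)/y^2$ is nonincreasing, and $y^2/8\le t(y)\le1$ for $y\le2$. The following lemma is proved in Appendix A.

\begin{lemma}\label{quad}
Let $x_*=\min_{j\ge1}x_j$. For every $\rho$ and $y>0$,
\[
\int\frac{x^2}{x^2+y^2}|P|^2d\rho\le\frac1{t(y)},\qquad
\left|\int D_y\,d(\rho-\lambda)\right|\le\frac{x_*^2}{y^2\,t(y)\,|P(1)|^2}.
\]
\end{lemma}

We know nothing else about $t$, so we choose $\rho$ in such a way that $t$ cancels from the estimates.

\begin{lemma}\label{fix}
Suppose $\mu(\{1\})=0$. Let $\omega\ge0$ be a bounded Borel function, positive $\mu$-a.e. For every $n$ there is a finite measure $\rho$ whose own $\tau_0$ and $t$ satisfy
\begin{equation}\label{fp}
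d\mu=\bigl(\tau_0+\omega(z)t(x)\bigr)\,d\rho .
\end{equation}
For this measure $|P(1)|^2\ge K_n(\mu)$, and for all $k,N\ge0$
\begin{gather}
\int_{I_k}t(x)|P|^2d\rho\le8,\label{e1}\\
\sum_{0<x_j\le2^{1-N}}\sqrt{\lambda_j\tau_j}\lesssim\sum_{k\ge N}\sum_{l\ge0}2^{-|k-l|}\left(\int_{I_l}\frac{d\mu}\omega\right)^{1/2}+K_n(\mu)^{-1/2}.\label{e2}
\end{gather}
\end{lemma}

\begin{proof}
{\bf 1. Existence.} Fix a small $\epsilon>0$. Given $a\in[\epsilon,1]$ and a probability measure $\tau'$, put $d\rho=d\mu/(a+\omega t_{\tau'}(x))$, and let $\tau$ be associated with $\rho$ as above. The moments of $\rho$ depend continuously on $(a,\tau')$. Hence so do $\Theta$, $\tau_0$ and, by \eqref{interp} with $f=1$, the measure $\tau$. By the Schauder--Tychonoff theorem, the map
\[
(a,\tau')\mapsto(\max(\epsilon,\tau_0),\tau)
\]
has a fixed point. It gives \eqref{fp} unless $a=\epsilon>\tau_0$.

Suppose this happens. Since $\|\phi\|_\mu^2\le1+\sup\omega$, the coefficients of $\phi$, and hence $|P(1)|$, are bounded independently of $\epsilon$. By \eqref{Pfacts} and $K_n(\rho)\ge1/\rho(\T)$,
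\[
|P(1)|^{-2}\le\epsilon\rho(\T)\le\int\frac{\epsilon\,d\mu}{\epsilon+\omega x^2/8}.
\]
The right side tends to zero with $\epsilon$, so this case is impossible for small $\epsilon$.

{\bf 2. The size of $P$.} Since $\tau_0\rho\le\mu$, we have $|P(1)|^2=K_n(\tau_0\rho)\ge K_n(\mu)$. Let $y=2^{-k}$. On $I_k$ we have $t(x)\le4t(y)$ and $x^2/(x^2+y^2)\ge1/2$. Thus Lemma \ref{quad} gives \eqref{e1}.

{\bf 3. The quadrature weights.} The function
\[
\chi_y=\frac{y^2x^4}{(x^2+y^2)(x^2+4y^2)(x^2+16y^2)}
\]
is a linear combination of $D_y,D_{2y},D_{4y}$ with absolute coefficients. The monotonicity properties of $t$ give
\[
\chi_y\,t(y)/t(x)\le\min(x^2/y^2,\,y^2/x^2).
\]
For $y=2^{-k}$ we have $\chi_y\gtrsim1$ on $I_k$ and $\tau(I_k)\le5t(y)$. Using Lemma \ref{quad} and $d\rho\le d\mu/(\omega t(x))$, we get
\[
\Bigl(\sum_{z_j\in I_k}\sqrt{\lambda_j\tau_j}\Bigr)^2\le\lambda(I_k)\tau(I_k)\lesssim t(y)\int\chi_y\,d\lambda
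\lesssim\sum_l4^{-|k-l|}\int_{I_l}\frac{d\mu}\omega+\frac{4^kx_*^2}{K_n(\mu)}.
\]
The set $I_k$ contains no node unless $2^kx_*\le2$. Taking square roots and summing over such $k\ge N$ gives \eqref{e2}.
\end{proof}

\begin{theorem}\label{small}
There is an absolute constant $C_1\ge1$ with the following property. If $\mu(\{1\})=0$ and $L\ge A(\mu)^3$, then for every $n$ there is $\nu\ge0$ with $\nu(\T)=L$ and
\[
|\phi_n(1,\mu+\nu)|\ge\Bigl(1-C_1\sqrt{A(\mu)^3/L}\Bigr)\sqrt{K_n(\mu)} .
\]
\end{theorem}

\begin{proof}
Let $A=A(\mu)$ and $\epsilon=\sqrt{A^3/L}\le1$. Apply Lemma \ref{fix} with $\omega=\epsilon\mu_k^{1/3}/A$ on $I_k$. By \eqref{Pfacts} and \eqref{fp}--\eqref{e2},
\[
\|P\|_\mu^2\le1+8\epsilon,\qquad B:=\sum_{j=1}^n\sqrt{\lambda_j\tau_j}\lesssim\sqrt{A^3/\epsilon}.
\]
Take
\[
\nu=\frac LB\sum_{j=1}^n\sqrt{\lambda_j\tau_j}\,\delta_{z_j},\qquad q=\phi_n^*(\cdot,\mu+\nu),\qquad u=\frac{|q(1)|}{\sqrt{K_n(\mu)}} .
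\]
The polynomial $P$ vanishes on the support of $\nu$, so the extremal property of $q$ gives $q(0)\ge P(0)/\|P\|_\mu$. Also $\|q\|_\nu^2=1-\|q\|_\mu^2\le1-u^2\le2(1-u)$. Now \eqref{interp} at $z=0$ and the Cauchy--Schwarz inequality yield
\[
1-4\epsilon\le\frac{q(0)}{P(0)}\le\frac{|q(1)|}{|P(1)|}+\sum_{j=1}^n\sqrt{\lambda_j\tau_j}\,|q(z_j)|
\le u+\frac B{\sqrt L}\|q\|_\nu\le u+\frac{1-u}2+\frac{B^2}L .
\]
Hence $1-u\le8\epsilon+2B^2/L\lesssim\epsilon$.
\end{proof}

\section{The main theorem}

We will use the following result of Borwein, Erd\'elyi and K\'os \cite[Theorem 5.1]{BEK}.

\begin{lemma}\label{bek}
There are absolute constants $c_1,c_2>0$ such that every $F$ analytic in $\D$ with $|F(\xi)|\le(1-|\xi|)^{-1}$ satisfies
\[
\sup_{1-a\le\xi<1}|F(\xi)|\ge e^{-c_2/a}|F(0)|^{c_1/a},\qquad 0<a\le1 .
\]
\end{lemma}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every probability measure $\mu$ on $\T$ with infinite support, every $\delta\in(0,1)$ and every $n\ge1$,
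\[
\exp\left(-C\sqrt{\frac{\delta A(\mu)^3}{1-\delta}}\right)\frac{K_n(\mu)}\delta\le M_{n,\delta}^2(\mu)\le\frac{K_n(\mu)}\delta .
\]
\end{theorem}

\begin{proof}
Only the lower bound needs a proof, and we may assume $A=A(\mu)<\infty$. For fixed $n$, both $K_n(\mu)$ and $M_{n,\delta}(\mu)$ are continuous functions of the moments of $\mu$. Moving an atom from $1$ to a nearby point does not increase $A$. So we may also assume $\mu(\{1\})=0$.

Put $L_0=4C_1^2A^3$. If $L\ge L_0$, the claim follows from Theorem \ref{small} and Lemma \ref{triv}. Let $L<L_0$. Theorem \ref{small} gives a measure $\nu$ of mass $L_0$ with $|\phi_n(1,\mu+\nu)|\ge\frac12\sqrt{K_n(\mu)}$. We will show that a suitable small multiple of $\nu$ proves the claim.

Give $\Pi_n$ the inner product of $L^2(\mu+\nu)$, and let $e_0,e_1$ be the reproducing kernels at $0$ and $1$. Define the operator $0\le T\le I$ by $\langle Tq,q\rangle=\|q\|_\nu^2$. For $\xi\in\D$ put
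\[
b=\frac{1-\xi}{1+\xi},\qquad F(\xi)=\frac{b\,\bigl\langle(I-(1-b^2)T)^{-1}e_0,e_1\bigr\rangle}{2\|e_0\|\sqrt{K_n(\mu)}} .
\]
Write an eigenvalue of $T$ as $(1+\cos\varphi)/2$. The corresponding eigenvalue of $b(I-(1-b^2)T)^{-1}$ is
\[
\frac{1-\xi^2}{1-2\xi\cos\varphi+\xi^2}=\frac12\left(\frac{1+\xi e^{i\varphi}}{1-\xi e^{i\varphi}}+\frac{1+\xi e^{-i\varphi}}{1-\xi e^{-i\varphi}}\right).
\]
Since $\|e_1\|^2\le K_n(\mu)$, the function $F$ is analytic in $\D$ and $|F(\xi)|\le(1-|\xi|)^{-1}$. The choice of $\nu$ gives $|F(0)|\ge1/4$.

Apply Lemma \ref{bek} with $a=\sqrt{L/L_0}$. We obtain $\xi\in[1-a,1)$ with $|F(\xi)|\ge e^{-C_2/a}$, where $C_2$ is absolute. Then $0<b\le a$, so the measure $b^2\nu$ has mass at most $L$. The reproducing kernel at $0$ for $\mu+b^2\nu$ is $q=(I-(1-b^2)T)^{-1}e_0$, and $q(0)\le\|e_0\|^2/b^2$. Therefore
\[
|\phi_n(1,\mu+b^2\nu)|=\frac{|q(1)|}{\sqrt{q(0)}}\ge2|F(\xi)|\sqrt{K_n(\mu)}\ge\exp\Bigl(-2C_1C_2\sqrt{A^3/L}\Bigr)\sqrt{K_n(\mu)} .
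\]
Lemma \ref{triv} finishes the proof.
\end{proof}

{\bf Remark.} By rotation, the theorem holds at any $\zeta\in\T$, with the dyadic sum $A(\mu,\zeta)$ taken around $\zeta$. This sum is finite if $\mu(|z-\zeta|\le r)=O(r^a)$ for some $a>0$. By the Vitali covering lemma, for each $a>0$ this bound fails only on a set of zero $a$-dimensional Hausdorff measure. So for \emph{every} $\mu$ and $\delta$,
\[
\sup_{\sigma\in S_\delta(\mu)}|\phi_n(\zeta,\sigma)|^2\sim K_n(\zeta,\zeta,\mu)
\]
at each $\zeta$ outside a set of Hausdorff dimension zero. If $A(\mu,\zeta)$ is bounded in $\zeta$, for example if $d\mu=w\,dm$ with $w\in L^p$, $p>1$, then the same relation holds for the uniform norms.

\section{The exact asymptotics and the sharpness of the main theorem}

In this section we assume $\gamma_n(\mu)\to0$. By Rakhmanov's theorem \cite[Chapter 9]{Si}, this holds whenever $w>0$ a.e. The Szeg\H o condition is not needed.

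\begin{theorem}\label{asym}
Suppose $\gamma_n(\mu)\to0$ and $\delta\in(0,1)$. Then
\begin{equation}\label{up}
\limsup_{n\to\infty}\frac{\delta M_{n,\delta}^2(\mu)}{K_n(\mu)}\le e^{-E_\delta(w)}.
\end{equation}
If also $A(\mu)<\infty$ and $\mu(\{1\})=0$, then the limit exists and equals $e^{-E_\delta(w)}$.
\end{theorem}

On the circle we write $z=e^{i\theta}$ and $\xi=e^{i\theta/2}$, $0<\theta<2\pi$. Let $\psi$ be an odd analytic function in $\D$ with bounded imaginary part and $\Im\psi(\xi)=\eta(z)\ge0$. The conjugate Poisson formula and monotone convergence give
\begin{equation}\label{odd}
\lim_{r\uparrow1}\Re\psi(r)=\lim_{r\uparrow1}\frac1{2\pi}\int_0^\pi\eta(e^{2i\varphi})\sum_\pm\frac{2\sin\varphi}{r+r^{-1}\pm2\cos\varphi}\,d\varphi=2\int\frac\eta x\,dm .
\end{equation}

\begin{proof}[Proof of \eqref{up}]
Take $\sigma_n\ge\mu$ of mass at most $1+L$. Suppose $|\phi_n(1,\sigma_n)|^2/K_n(\mu)\to\Lambda>0$ along a subsequence. Let $\Theta_n,s_n,\wh\sigma_n$ be the objects of Section 2 for $\rho=\sigma_n$. Passing to a further subsequence, we have $\sigma_n\to\sigma$, and $\Theta_n\to\Theta$, $s_n\to s$ locally uniformly in $\D$. Then $\wh\sigma_n$ tends to the measure $\wh\sigma$ given by \eqref{khr} with these limits. Put $\sigma'=d\sigma/dm$. We have $\sigma'\ge w$ and $\int(\sigma'-w)\,dm\le L$.

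{\bf 1. The atom of $\wh\sigma$.} For $\rho=\mu$, the Blaschke products of Section 2 tend to zero in $\D$. So $\tau\to m$ by \eqref{interp}, and $|\phi_n(1,\mu)|^2/K_n(\mu)=\tau_0\to0$. Split the integral
\[
\phi_n(1,\sigma_n)=\int\phi_n(z,\sigma_n)\ov{K_n(z,1,\mu)}\,d\mu
\]
at $x=r$. By the Cauchy--Schwarz inequality and \eqref{cd},
\[
|\phi_n(1,\sigma_n)|\le\sqrt{\wh\sigma_n(x\le r)K_n(\mu)}+2r^{-1}|\phi_n(1,\mu)| .
\]
Letting $n\to\infty$ and then $r\to0$ gives
\begin{equation}\label{atom}
\Lambda\le\wh\sigma(\{1\})=\lim_{r\uparrow1}\frac{1-r}{1-\Theta(r)s(r)} .
\end{equation}

{\bf 2. The added mass.} We claim that
\begin{equation}\label{refl}
|\Theta|<1\ \text{ and }\ w\le(1-R)\sigma'\quad\text{a.e. on }\{w>0\},\qquad R=\frac{|s-\ov\Theta|}{|1-\Theta s|}.
\end{equation}
This is a quantitative relative of the theorems of Rakhmanov and Remling \cite{Re}.

Let $c\in\T$, let $p$ be a trigonometric polynomial, and write $\phi_n=\phi_n(\cdot,\sigma_n)$. As measures,
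\[
2\sqrt w\,\Re\bigl[(1+c\Theta_n)\ov{p(\Theta_n)}\bigr]m\le|1+c\Theta_n|^2\wh\sigma_n+|p(\Theta_n)|^2|\phi_n|^{-2}m .
\]
The Bernstein--Szeg\H o measure $|\phi_n|^{-2}m$ has the same moments as $\sigma_n$ up to order $n$, so it tends to $\sigma$. For $k\ge1$, the function $\Theta_n^k|\phi_n|^{-2}$ is a unimodular multiple of $z^{n+1}\Theta_n^{k-1}/(\phi_n^*)^2$, so $\Theta_n^k|\phi_n|^{-2}m\to0$. Thus the last term tends to $\|p\|_m^2\sigma$. On the left we use that $\Theta_n^k\to\Theta^k$ weak-$*$ in $L^\infty$ for $k\geq0$. For the middle term we use \eqref{pois2}. Comparing the densities of the limits, we get for a.e.\ $z$
\[
2\sqrt w\,\Re\mathcal P\bigl[(1+c\zeta)\ov{p(\zeta)}\bigr](\Theta(z))\le\Sigma+\sigma'\|p\|_m^2,
\]
where
\[
\Sigma=\frac{(1-|s|^2)|1+c\Theta|^2+(1-|\Theta|^2)|1+c\bar s|^2}{|1-\Theta s|^2}.
\]
By separability, the exceptional set can be taken independent of $c$ and $p$.

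Let $w(z)>0$. Evaluation at a point of $\T$ is unbounded in $L^2(m)$, so $|\Theta(z)|<1$. Optimizing over $p$ gives
\[
\frac{\sigma'\Sigma}w\ge\int|1+c\zeta|^2\frac{(1-|\Theta|^2)^2}{|\zeta-\Theta|^4}\,dm(\zeta)=\frac{2|1+c\Theta|^2}{1-|\Theta|^2},
\]
that is,
\[
\frac{2w}{\sigma'}\le1-R^2+\left(\frac{1-|\Theta|^2}{|1-\Theta s|}\left|\frac{1+c\bar s}{1+c\Theta}\right|\right)^2 .
\]
As $c$ runs over $\T$, the point $(1+c\bar s)/(1+c\Theta)$ describes the circle with center $(1-\ov{\Theta s})/(1-|\Theta|^2)$ and radius $|\bar s-\Theta|/(1-|\Theta|^2)$. So the minimum of the right side is $1-R^2+(1-R)^2=2(1-R)$. This proves \eqref{refl}.

{\bf 3. The function $\eta$.} By \eqref{atom} and the Julia--Carath\'eodory theorem, $\Theta$ and $s$ have unimodular limits at $1$, with product $1$, and finite angular derivatives. Replacing $(\Theta,s)$ by $(c\Theta,\bar cs)$ changes neither $R$ nor $\Theta s$. So we may assume that both limits are $1$. Consider the odd self-maps of $\D$
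\[
b_1(\xi)=\Theta(\xi^2)/\xi,\qquad b_2(\xi)=\xi s(\xi^2).
\]
Then \eqref{atom} gives
\[
\Lambda\le\frac1{\Theta'(1)+s'(1)}=\frac2{b_1'(1)+b_2'(1)}\le\bigl(b_1'(1)b_2'(1)\bigr)^{-1/2}.
\]
Write
\[
H_j=\frac{1-b_j}{1+b_j}=\frac{1-\xi}{1+\xi}\,e^{\psi_j},\qquad\psi_j(0)=0 .
\]
Each $\psi_j$ is odd, and $\eta_j:=\Im\psi_j=\arg H_j+\pi/2\in[0,\pi]$ on the upper half circle. By \eqref{odd}, $\log b_j'(1)=2\int\eta_jx^{-1}dm$. With $\eta_0=(\eta_1+\eta_2)/2$ we therefore have $\Lambda\le\exp(-2\int\eta_0x^{-1}dm)$. Moreover,
\[
R^2=\frac{|H_2-\ov{H_1}|^2}{|H_1+H_2|^2}\ge\frac{(|H_1|-|H_2|)^2+4|H_1H_2|\cos^2\eta_0}{(|H_1|+|H_2|)^2}\ge\cos^2\eta_0 .
\]
By \eqref{refl}, the function $\eta=\min(\eta_0,\pi/2)$ satisfies $V(\eta)w\le\sigma'-w$. It is thus admissible in \eqref{Edef}, and $\Lambda\le e^{-E_\delta(w)}$.
\end{proof}

\begin{proof}[Proof of the second statement]
Let $\eta_*$ be the piecewise linear function of $x$ that takes the value $a_k=\mu_k^{1/3}+\mu_{k+1}^{1/3}+2^{-k}$ at $x=2^{-k}$. Call $\eta\in C(\T)$ \emph{regular} if it equals $\eta_*$ near $1$ and is locally Lipschitz on $\T\setminus\{1\}$, with values in $(0,\pi/2)$ there. By Lemma \ref{approx} in Appendix B, it suffices to prove
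\begin{equation}\label{goal}
\liminf_{n\to\infty}\frac{\delta M_{n,\delta}^2(\mu)}{K_n(\mu)}\ge\exp\left(-2\int\frac\eta x\,dm\right)
\end{equation}
for every regular $\eta$ with $\int V(\eta)\,d\mu=L-2\epsilon$, $\epsilon>0$. Fix such an $\eta$; constants may now depend on it. Put
\[
\omega=\sqrt{4+x^2}\,\tan\frac\eta2,\qquad v=x\tan\frac\eta2,\qquad g=x\cot\eta .
\]
Since $\eta\gtrsim\mu_k^{1/3}+2^{-k}$ on $I_k$ and $\sum a_k<\infty$, we have
\begin{equation}\label{om}
\omega\gtrsim x,\qquad\sum_k\sup_{I_k}\omega<\infty,\qquad\sum_k\left(\int_{I_k}\frac{d\mu}\omega\right)^{1/2}<\infty .
\end{equation}
Also $g/v=V(\eta)$, $v\lesssim x\lesssim g$, and both $v/x^2$ and $1/g$ belong to $L^1(m)$.

{\bf 1. Choice of the measure.} Let $\rho=\rho_n$ be given by Lemma \ref{fix}. We omit the index $n$ from the associated objects. Lemma \ref{nevai} shows that $\Theta,s\to0$ locally uniformly in $\D$. By \eqref{interp} and \eqref{pois},
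\begin{equation}\label{lims}
\tau\to m,\qquad\tau_0\to0,\qquad\wh\rho\to m,\qquad\Theta\wh\rho\to0 .
\end{equation}
As $t_m(y)=y/\sqrt{4+y^2}$, it follows that $\omega t(x)\to v$ uniformly. The measures $x^2\lambda$ and $x^2\rho$ have the same moments up to order $n-1$, and $x^2/(\omega t(x))\le8/\omega\in L^1(\mu)$. So $x^2\lambda\to x^2v^{-1}\mu$.

Consequently, if $r_n\to0$ slowly enough, then
\[
\int_{x>r_n}g\,d\lambda\le L-\epsilon\ \text{ for large }n,\qquad \mathbf 1_{x>r_n}\,g^{-1}\tau\to g^{-1}m .
\]
Since $\mu(\{1\})=0$, we have $K_n(\mu)\to\infty$. By \eqref{e2} and \eqref{om}, $B_n=\sum_{0<x_j\le r_n}\sqrt{\lambda_j\tau_j}\to0$. Define
\[
\nu_n=\mathbf 1_{x>r_n}\,g\lambda+\nu_n',\qquad\nu_n'=\frac\epsilon{B_n}\sum_{0<x_j\le r_n}\sqrt{\lambda_j\tau_j}\,\delta_{z_j},
\]
with $\nu_n'=0$ if the sum is empty. Then $\nu_n(\T)\le L$. For $q\in\Pi_n$ and $f=q/\phi^*$,
\begin{equation}\label{Qn}
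Q_n(f):=\|q\|^2_{\mu+\nu_n}=\tau_0\int|f|^2d\tau+\int\omega t(x)|f|^2d\wh\rho+\int_{x>r_n}g|f|^2d\tau+\|q\|_{\nu_n'}^2 .
\end{equation}

{\bf 2. The limit problem.} Let $\mathcal H$ be the space of measures $\ell=\alpha\delta_1+hm$ with $\alpha\in\mathbb C$ and $h\in L^2(gm)\subset L^1(m)$. Write $\mathcal P[\ell]=\ell_++\ell_-$, where $\ell_+$ is analytic, $\ell_-$ is antianalytic and $\ell_-(0)=0$. Since $(1-z)h\in L^2(m)$, the functions $(1-z)\ell_+$ and $(1-z)\ov{\ell_-}$ belong to $H^2$. Using boundary values, set
\begin{equation}\label{Q}
Q(\ell)=|\alpha|^2+\int v\bigl(|\ell_+|^2+|\ell_-|^2\bigr)dm+\int g|h|^2dm .
\end{equation}
Call $\ell$ \emph{smooth} if $h$ is smooth and vanishes near $1$. By Lemma \ref{limit}, $Q$ is the square of a Hilbert norm in which the smooth elements are dense, and there is $\ell^\circ=\alpha^\circ\delta_1+h^\circ m$ with
\begin{equation}\label{sol}
Q(\ell,\ell^\circ)=\ell(\T)\ \ (\ell\in\mathcal H),\qquad Q(\ell^\circ)=1,\qquad\alpha^\circ=\exp\left(-\int\frac\eta x\,dm\right).
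\end{equation}

{\bf 3. Test functions.} Let $\ell$ be smooth. Define $f_n\in\Pi_n/\phi^*$ by $f_n(1)=\alpha/\tau_0$ and $f_n(z_j)=h(z_j)$ for $j\ge1$. By \eqref{interp}, $f_n(0)\to\ell(\T)$, and uniformly on $\T\setminus\{1\}$
\[
f_n=\alpha\frac{1-\Theta}{1-z}+h+(1-\Theta)\int\frac{h(\zeta)-h(z)}{1-\bar\zeta z}\,d\tau(\zeta)=\ell_++\Theta\ell_-+o(1).
\]
The first, third and fourth terms in \eqref{Qn} tend to $|\alpha|^2$, $\int g|h|^2dm$ and $0$. In the second term we use \eqref{lims} on $\{x>2^{-N}\}$. Since $|f_n|\lesssim|P/\phi|+1$, the estimate \eqref{e1} bounds the rest of that term by $C\sum_{k>N}\sup_{I_k}\omega$. Letting $N\to\infty$, we get $Q_n(f_n)\to Q(\ell)$.

{\bf 4. Compactness.} Now let $f_n=q_n/\phi^*$ be any sequence with $Q_n(f_n)\le1$. We show that every subsequence has a further subsequence along which
\begin{equation}\label{comp}
f_n\tau\to\ell=\alpha\delta_1+hm\in\mathcal H,\qquad\tau_0f_n(1)\to\alpha,\qquad Q(\ell)\le1 .
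\end{equation}
The first term in \eqref{Qn} is at least $|\tau_0f_n(1)|^2$. The fourth term gives
\[
\int_{0<x\le r_n}|f_n|\,d\tau=\sum_{0<x_j\le r_n}\sqrt{\lambda_j\tau_j}\,|q_n(z_j)|\le B_n/\sqrt\epsilon\to0 .
\]
For $\chi\in C(\T)$,
\[
\left|\int_{x>r_n}\chi f_n\,d\tau\right|^2\le\left(\int\frac{|\chi|^2}g\,dm+o(1)\right)\int_{x>r_n}g|f_n|^2d\tau .
\]
So the two limits in \eqref{comp} exist along a subsequence. The first and third terms of \eqref{Q} do not exceed the lower limits of the corresponding terms of \eqref{Qn}.

For the second term, apply \eqref{interp} to $f_n$ and to $\wt f_n/z$, which takes the values $\ov{z_jf_n(z_j)}$ at the nodes. This gives $f_n\to\ell_+$ and $\wt f_n\to\ov{\ell_-}$ locally uniformly in $\D$. By \eqref{pois}, $\mathcal P[f_n\wh\rho\,]\to\ell_+$ and $\mathcal P[\ov\Theta f_n\wh\rho\,]\to\ell_-$. Hence, for trigonometric polynomials $p_1,p_2$ divisible by $(1-z)^2$,
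\[
\int f_n\ov{(p_1+\Theta p_2)}\,d\wh\rho\to\int(\ell_+\bar p_1+\ell_-\bar p_2)\,dm,\qquad
\int\frac{|p_1+\Theta p_2|^2}{\omega t(x)}\,d\wh\rho\to\int\frac{|p_1|^2+|p_2|^2}v\,dm .
\]
The last limit follows from \eqref{lims} and $\omega t(x)\gtrsim x^3$. Such polynomials are dense in $L^2(v^{-1}m)$. By the Cauchy--Schwarz inequality, the second term of \eqref{Q} is at most the lower limit of the second term of \eqref{Qn}. This proves \eqref{comp}.

{\bf 5. The value at $z=1$.} Take $q_n=\phi_n^*(\cdot,\mu+\nu_n)$. Then $f_n=q_n/\phi^*$ maximizes $|f(0)|$ subject to $Q_n(f)\le1$, and $f_n(0)>0$. Step 3 and \eqref{sol} give $\liminf f_n(0)\ge1$. Every limit $\ell$ in \eqref{comp} thus satisfies $Q(\ell)\le1$ and $Q(\ell,\ell^\circ)=\lim f_n(0)\ge1$. This forces $\ell=\ell^\circ$. Therefore
\[
\frac{|q_n(1)|}{\sqrt{K_n(\mu)}}\ge\frac{|q_n(1)|}{|P(1)|}=\tau_0|f_n(1)|\to\alpha^\circ,
\]
and Lemma \ref{triv} gives \eqref{goal}.
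\end{proof}

{\bf Remark.} If $0<J(w)<\infty$, the minimizer in \eqref{Edef} is given by
\[
\frac{(1-\cos\eta)^2}{\sin\eta}=\min(1,cxw),
\]
where $c>0$ is chosen so that $\int V(\eta)w\,dm=L$. Indeed, this $\eta$ minimizes the convex function $\eta/x+cwV(\eta)$ at each point.

\begin{corollary}\label{sharp}
If $\gamma_n(\mu)\to0$, then
\[
\limsup_{n\to\infty}\frac{\delta M_{n,\delta}^2(\mu)}{K_n(\mu)}\le\exp\Bigl(-\sqrt{8\delta J(w)^3}\Bigr).
\]
Suppose that $d\mu=w\,dm$ with $w>0$ a.e.
\begin{itemize}
\item[1.] If $w$ is constant on each $I_k$ and $\delta\le1/2$, then, with absolute constants,
\[
\sup_n\log\frac{K_n(\mu)}{\delta M^2_{n,\delta}(\mu)}\sim\sqrt{\delta A(\mu)^3}.
\]
\item[2.] If $w$ is constant on each $I_k$, or monotone on each side of $1$ near that point, then for every $\delta$ we have $M_{n,\delta}^2(\mu)\sim K_n(\mu)$ when $J(w)<\infty$ and $M_{n,\delta}^2(\mu)=o(K_n(\mu))$ when $J(w)=\infty$.
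\end{itemize}
\end{corollary}

\begin{proof}
Since $V(\eta)+1\ge2\eta^{-2}$, every $\eta$ admissible in \eqref{Edef} has $\int w\eta^{-2}dm\le1/(2\delta)$. H\"older's inequality gives $J(w)^3\le(2\delta)^{-1}(\int\eta x^{-1}dm)^2$, so $E_\delta(w)\ge\sqrt{8\delta J(w)^3}$.

If $w$ is constant on each $I_k$, then $J(w)\sim A(\mu)$. If $w$ is monotone on each side, a comparison of neighboring arcs shows that $J(w)$ and $A(\mu)$ are finite together. It remains to apply Theorem \ref{main}.
\end{proof}

{\bf Remark.} For the normalized weight $w=c\,x^{-1}\log^{-a}(4/x)$, $a>1$, the bound of Lemma \ref{triv} has the right order exactly when $a>3$. The corollary shows that $A(\mu)<\infty$ is the best possible condition in terms of the dyadic masses. We do not claim that it is necessary for each individual irregular measure, or that \eqref{mainest} is sharp as $\delta\to1$.

\section{Vanishing weights, the interval, and a single measure}

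We start with the case proposed in \cite{ADT2}.

\begin{corollary}
Let $d\mu=w\,dm$, where $w=c_a|1-z|^a$ and $a>-1$. For every $\delta\in(0,1)$,
\[
\lim_{n\to\infty}\frac{M_{n,\delta}^2(\mu)}{n^{1+a}}=\frac{e^{-E_\delta(w)}}{\delta\,\Gamma(a+2)}>0 .
\]
\end{corollary}
\begin{proof}
The Schur parameters of this classical weight are $\gamma_j=-a/(2j+2+a)$. The Szeg\H o recursion gives $\phi_j(1)^2=\binom{j+a}j$, so $K_n(\mu)=\binom{n+a+1}n$. Since $A(\mu)<\infty$, Theorems \ref{main} and \ref{asym} apply.
\end{proof}

Rakhmanov's examples concern interior points of $[-1,1]$. The endpoints correspond to a minorant that vanishes on the circle, and the growth there is faster.

\begin{corollary}
Fix $\delta\in(0,1/2)$. Let $p_n$ be the orthonormal polynomials of a weight $W$ on $[-1,1]$. Over all $W\ge\delta$ with integral $1$,
\[
\sup_W\|p_n\|_{L^\infty[-1,1]}\sim\sup_W|p_n(1)|\sim n .
\]
\end{corollary}
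\begin{proof}
Expanding in Legendre polynomials gives $\|p_n\|_\infty^2\le(n+1)^2/(2\delta)$. For the lower bound take $d\mu=\frac14|\sin\theta|\,d\theta$. Testing with $z^nq(\cos\theta)$, where $q$ is the Legendre reproducing kernel at $1$, gives $K_{2n}(\mu)\ge(n+1)^2$.

The function $\omega$ in the proof of Theorem \ref{small} depends only on $x$. So $\rho$, $\nu$ and $b^2\nu$ are invariant under conjugation. After normalization, the proof of Theorem \ref{main} gives a symmetric $\sigma\in S_{2\delta}(\mu)$ with $|\phi_{2n}(1,\sigma)|\gtrsim n$. Its image under $\cos\theta$ has density at least $\delta$. Szeg\H o's formula \cite[Theorem 11.5]{Sz} gives
\[
|p_n(1)|=\sqrt{2/(1-\gamma_{2n-1}(\sigma))}\;|\phi_{2n}(1,\sigma)|\gtrsim n .
\]
Finally, spread each atom over a sufficiently short interval.
\end{proof}

For $\mu=m$, the next statement is in \cite{ADT2}.

\begin{corollary}
Let $A(\mu)<\infty$, $\delta\in(0,1)$ and $\beta_n\to0$. There is $\sigma\in S_\delta(\mu)$ such that $|\phi_n(1,\sigma)|\ge\beta_n\sqrt{K_n(\mu)}$ for infinitely many $n$.
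\end{corollary}
\begin{proof}
If $K_{n-1}(\mu)/K_n(\mu)\not\to1$, take $\sigma=\mu$. Otherwise, let $\mu'$ be $\mu$ plus $N$ atoms away from $1$. Testing with polynomials that vanish at these atoms gives $K_n(\mu')\gtrsim K_{n-N}(\mu)\gtrsim K_n(\mu)$.

Apply Theorem \ref{main} to the normalization of $\mu'$. For any $\epsilon>0$ and all large $n$, we get $\nu$ of mass at most $\epsilon$ with $|\phi_n(1,\mu'+\nu)|>\beta_n\sqrt{K_n(\mu)}$. By continuity, $\nu$ can be taken finitely supported away from $1$. Iterate this step, with masses so small that the earlier inequalities survive and the total added mass is at most $L$. Normalizing the limit measure only increases $|\phi_n(1)|$.
\end{proof}

\section{Appendix A}

Here we prove Lemma \ref{quad}. Define $r\in(0,1)$ by $y^2=(1-r)^2/r$, so that $|z-r|^2=r(x^2+y^2)$ on $\T$. Then $D_y$ is the Poisson kernel at $r$ multiplied by
\[
b=\frac{1-r}{1+r}=\frac y{\sqrt{4+y^2}}\le\frac y2 .
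\]
By \eqref{interp} with $f=1$, we have $t(y)=b\Re\frac{1+\Theta}{1-\Theta}(r)$. Put
\[
Z=\frac{(1-\Theta)(1-s)}{1-\Theta s}=2\left(\frac{1+\Theta}{1-\Theta}+\frac{1+s}{1-s}\right)^{-1}.
\]
Both terms in the parentheses have positive real part. Hence
\begin{equation}\label{Z}
2b|Z(r)|\le4b^2/t(y)\le y^2/t(y).
\end{equation}
Formula \eqref{pois2} with $c=-1$ gives $\int D_y\,x^2|P|^2d\rho=2b\Re Z(r)$. This proves the first estimate.

For the second one, let $W=(1-z)P$ and $U(z)=\phi^*(z)\ov{W(1/\bar z)}$. The Laurent polynomial $U$ contains only the powers from $-n-1$ to $n$. On $\T$ it equals $|\phi|^2(1-\ov\Theta)$, so it vanishes at the nodes. The function
\[
\frac z{z-r}\left(1-\frac{U(z)}{U(r)}\right)
\]
contains only the powers from $-n$ to $n$, so its integral against $\rho-\lambda$ is zero. Taking the analytic parts of the Poisson integrals of $\wh\rho$ and $\ov\Theta\wh\rho$, given by \eqref{pois}, we find
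\[
\int\frac{d(\rho-\lambda)}{1-r\bar z}=\frac1{U(r)}\int\frac{(1-\ov\Theta)\,d\wh\rho}{1-r\bar z}=\frac1{U(r)}\cdot\frac{1-s(r)}{1-\Theta(r)s(r)} .
\]
All $n+1$ zeros of $W$ lie on $\T$. So $|W(1/r)|=r^{-n-1}|W(r)|$, and the last expression has modulus $r^{n+1}|Z(r)|/|W(r)|^2$. Moreover,
\[
|W(r)|^2=r^{n+1}y^2|P(1)|^2\prod_{j=1}^n\left(1+\frac{y^2}{x_j^2}\right)\ge r^{n+1}|P(1)|^2\frac{y^4}{x_*^2}.
\]
Since $D_y=b\,(2\Re(1-r\bar z)^{-1}-1)$ and $\rho(\T)=\lambda(\T)$, the second estimate follows from \eqref{Z}. \qed

\section{Appendix B}

This appendix contains the three lemmas used for the second statement of Theorem \ref{asym}. We keep its assumptions and notation.

\begin{lemma}\label{approx}
The infimum of $2\int\eta x^{-1}dm$ over regular $\eta$ with $\int V(\eta)\,d\mu<L$ is at most $E_\delta(w)$.
\end{lemma}
\begin{proof}
Start with $\eta$ admissible in \eqref{Edef} and $\int\eta x^{-1}dm<\infty$. Replace it by $\min(\eta+\epsilon x,\pi/2)$. As $V$ is strictly decreasing and $V(\pi/2)=0$, the constraint becomes strict.

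Next, truncate $\eta$ at the level $\pi/2-\epsilon'$, and give it this value on a Lebesgue null set that carries the singular part of $\mu$. For small $\epsilon'$ we get $\int V(\eta)\,d\mu<L$.

Now replace $\eta$ by $\eta_*$ on $\{x\le2^{-N}\}$, with $N$ large. Both integrals increase by at most $C\sum_{k\ge N}a_k$. On $\{x>2^{-N}\}$ the values of $\eta$ lie in a compact subinterval of $(0,\pi/2)$. There we approximate $\eta$ in $L^1(m+\mu)$ by Lipschitz functions that take values in a fixed compact subinterval and match $\eta_*$ at the endpoints.

The result is regular and satisfies the strict constraint. The total increase of $\int\eta x^{-1}dm$ can be made arbitrarily small.
\end{proof}

The next proof follows the comparison method of M\'at\'e, Nevai and Totik \cite{MNT}.

\begin{lemma}\label{nevai}
For each fixed $j\in\mathbb Z$ we have $\gamma_{n+j}(\rho_n)\to0$. Consequently $\Theta,s\to0$ locally uniformly in $\D$.
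\end{lemma}
\begin{proof}
Write $\mu=v_n\rho_n$, where $v_n=\tau_0+\omega t(x)$. These functions are equicontinuous and $x^3\lesssim v_n\lesssim1$. So it suffices to consider a subsequence along which $v_n\to v_\infty$ uniformly.

Let $\kappa_l(\rho)=\max_{q\in\Pi_l}|q(0)|/\|q\|_\rho$ be the leading coefficient of $\phi_l(\cdot,\rho)$. Then $\kappa_l^2/\kappa_{l+1}^2=1-|\gamma_l|^2$. For $p\in\Pi_N$ with $p(0)=1$,
\[
\frac{\kappa^2_{l-N}(\mu)}{\int|p|^2v_n^{-1}|\phi_{l-N}(z,\mu)|^2d\mu}\le\kappa_l^2(\rho_n)\le\kappa_{l+N}^2(\mu)\int|p|^2v_n|\phi_{l+N}(z,\mu)|^2d\mu .
\]
For the first inequality, test with $q=p\,\phi^*_{l-N}(\cdot,\mu)$. For the second, apply the Cauchy--Schwarz inequality to
\[
q(0)=\kappa_{l+N}(\mu)\int pq\,\ov{\phi^*_{l+N}(z,\mu)}\,d\mu .
\]

Let $l=n+j\to\infty$. By \eqref{khr}, $|\phi_l(\cdot,\mu)|^2\mu\to m$. On the left we use only $p$ divisible by $(1-z)^2$, so that $|p|^2/v_n$ converges uniformly. Szeg\H o's theorem states that $\inf_{p(0)=1}\int|p|^2u\,dm=\exp\int\log u\,dm$ for $0\le u\in L^1$. Apply it to $u=x^4/v_\infty$ and to $u=v_\infty$. Since $\int\log x\,dm=0$, we get
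\[
\kappa^2_{n+j}(\rho_n)/\kappa_n^2(\mu)\to\exp\int\log v_\infty\,dm\in(0,\infty).
\]
The limit does not depend on $j$, which proves the first claim. The second follows from the description of the Schur parameters after \eqref{khr}.
\end{proof}

\begin{lemma}\label{limit}
We have $Q(\ell)\sim|\alpha|^2+\int g|h|^2dm$ on $\mathcal H$. In particular, the smooth elements are dense. There is $\ell^\circ\in\mathcal H$ that satisfies \eqref{sol}.
\end{lemma}
\begin{proof}
To bound $\int_{I_k}v|\ell_\pm|^2dm$, split $\ell$ into its restriction to $I_{k-1}\cup I_k\cup I_{k+1}$ and the rest. For the first part use Parseval's identity and $v\lesssim x\lesssim g$. The rest contributes $O(\|\ell\|/x)$ to $\ell_\pm$ on $I_k$, where $\|\ell\|$ is the total variation. Since $v/x^2$ and $1/g$ are integrable, summing over $k$ proves the first claim.

Let $\psi$ be the odd analytic function in $\D$ with $\Im\psi(\xi)=-\eta(z)/2$ on the upper half circle. Its imaginary part on $\T$ is a Lipschitz function plus a series of dyadic tent functions with summable coefficients. The conjugates of these tents are continuous and uniformly bounded. So $\psi$ is continuous in $\ov\D$, and $e^{\psi(1)}=\alpha^\circ$ by \eqref{odd}. The functions
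\[
X=\cosh\psi+\xi\sinh\psi,\qquad Y=\cosh\psi+\xi^{-1}\sinh\psi
\]
are even in $\xi$. As functions of $z=\xi^2$ they belong to the disc algebra, with $X(0)=1$ and $X(1)=Y(1)=\alpha^\circ$. From $\bar\psi=\psi+i\eta$ and $x=i\bar\xi(1-z)$ we get, on $\T\setminus\{1\}$,
\begin{equation}\label{XY}
\frac{\bar X-Y\cos\eta}{x\sin\eta}=\frac X{1-z},\qquad\frac{\bar Y-X\cos\eta}{x\sin\eta}=\frac{zY}{1-z}.
\end{equation}
In particular $|X-\bar Y|\lesssim\eta$, so $h^\circ=(X-\bar Y)/(1-z)$ belongs to $L^2(gm)$. Put $\ell^\circ=\alpha^\circ\delta_1+h^\circ m$.

If $F_1,F_2$ belong to the disc algebra and $F_1(1)=\ov{F_2(1)}$, then Cauchy's theorem, with a small indentation at $1$, gives
\begin{equation}\label{pv}
{\rm p.v.}\int\frac{F_1-\ov{F_2}}{1-z}\,dm=F_1(0)-F_1(1).
\end{equation}
Thus $\ell^\circ(\T)=1=X(0)$. Comparing Fourier coefficients in $(1-z)\ell^\circ=(X-\bar Y)m$, we find $\ell_+^\circ=X/(1-z)$ and $\ell_-^\circ=-\bar Y/(1-z)$ on $\T$.

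Let $\ell$ be smooth. Write $\ell_+=X_1/(1-z)$ and $\ell_-=-\bar Y_1/(1-z)$. Then $X_1,Y_1$ belong to the disc algebra, $X_1(0)=\ell(\T)$, and $X_1(1)=\ov{Y_1(1)}=\alpha$. Using $\tan(\eta/2)+\cot\eta=1/\sin\eta$, and then \eqref{XY} and \eqref{pv}, we obtain
\begin{align*}
Q(\ell,\ell^\circ)&=\alpha\alpha^\circ+\int\frac{X_1(\bar X-Y\cos\eta)+\bar Y_1(Y-\bar X\cos\eta)}{x\sin\eta}\,dm\\
&=\alpha\alpha^\circ+\int\frac{X_1X-\ov{Y_1Y}}{1-z}\,dm=\ell(\T).
\end{align*}
By density this holds for all $\ell\in\mathcal H$. Taking $\ell=\ell^\circ$ gives $Q(\ell^\circ)=1$.
\end{proof}

\end{document}
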